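\documentclass{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newenvironment{pf}{\par\noindent{\bf Proof}: }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Short Proof of the End to End Gluing Theorem for Metrics of
Constant Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper gives a short proof of Ratzkin's theorem \cite{Ra} that two
nondegenerate metrics of constant positive scalar curvature on punctured
spheres can be joined along a suitable pair of ends, and that the result is
again nondegenerate.

Let $n\geq 3$. By a {\em singular Yamabe metric} we mean a complete metric $g$
of scalar curvature $n(n-1)$, conformal to the round metric, on the complement
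of a finite set $\Lambda\subset S^n$. Near each puncture $g$ is asymptotic to a
Delaunay metric $u_\epsilon^{4/(n-2)}(dt^2+d\theta^2)$, where $u_\epsilon(t)$
is periodic. Its minimum $\epsilon$ is the {\em necksize} of the end. The
metric is {\em unmarked nondegenerate} if no nonzero solution of
$\Delta_g\varphi+n\varphi=0$ satisfies
$|\varphi|\leq C\,\mathrm{dist}_{S^n}(\cdot,\Lambda)^\sigma$ with $\sigma>1$.

Take singular Yamabe metrics $g_1$ on
$M_1=S^n\backslash\{p_0,\dots,p_{k_1-1}\}$ and $g_2$ on
$M_2=S^n\backslash\{q_0,\dots,q_{k_2-1}\}$ with equal necksizes at $p_0$ and
$q_0$. Overlapping these two ends along a neck of length $2R$, with a twist
$\phi\in SO(n)$, produces an approximate solution $\tilde g_{R,\phi}$ on a
sphere $M$ with $k=k_1+k_2-2$ punctures (section \ref{approx}). Here $R$ is a
multiple of the period of $u_\epsilon$. Moving the $k$ punctures, and changing
the necksizes and the positions of the necks on their ends, gives a
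finite-dimensional family of geometric deformations $\tilde g_{R,\phi}(a)$
(section \ref{deform}).

For any background metric $h$, the metric $g=u^{4/(n-2)}h$ has scalar curvature
$n(n-1)$ exactly when
\begin{equation}\label{yamabe}
N_h(u):=\Delta_hu-\frac{n-2}{4(n-1)}S_hu+\frac{n(n-2)}{4}u^{\frac{n+2}{n-2}}=0.
\end{equation}
The linearization $L$ of $N_h$ at $u$ is the Jacobi operator. It is $\Delta_h$
plus a potential, and solutions of $Lz=0$ are Jacobi fields. When
(\ref{yamabe}) holds, $Lz=u^{(n+2)/(n-2)}(\Delta_g+n)(z/u)$. We construct a
uniformly bounded right inverse for the Jacobi operator of $\tilde g_{R,\phi}$
in section \ref{linear}, and deduce from it all of the following theorem.

\begin{thm}\label{main}
{\rm (Ratzkin)} Suppose that $g_1$ and $g_2$ are unmarked nondegenerate and
have the same necksize $\epsilon$ at $p_0$ and $q_0$. Suppose also that
$g_1=\hat g_0$ for a one-parameter family $\hat g_s$, $|s|<s_0$, of singular
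Yamabe metrics on $M_1$ whose necksize at $p_0$ is $\epsilon+s$. Given
$\eta>0$, there is an $R_0$ with the following property. For all $R\geq R_0$
and all $\phi$ there are a parameter $a$ with $|a|<\eta$ and an exponentially
decaying function $v$ such that
$$g_{R,\phi}=(1+v)^{\frac{4}{n-2}}\,\tilde g_{R,\phi}(a)$$
is complete, has scalar curvature $n(n-1)$, and is unmarked nondegenerate.
\end{thm}

As in \cite{Ra}, a one-parameter family is one that can be differentiated. We
need only that the conformal factor of $\hat g_s$ is differentiable at $s=0$ in
$C^2$ on compact sets. No uniformity along the ends is assumed.

The proof in \cite{Ra} uses a weight that is symmetric about the middle of the
neck. It inverts the Jacobi operator by matching the nondecaying parts of
solutions across the neck. It then proves nondegeneracy separately, by a
blow-up argument with five cases and two auxiliary lemmas. The recent
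$Q$-curvature version by Aiken, Caju, Ratzkin and Silva Santos \cite{ACRS} has
the same outline; see \cite{JP} for end to end gluing of constant mean
curvature surfaces. Two observations remove both the matching and the separate
nondegeneracy argument.
\begin{itemize}
\item The hypotheses allow us to solve the linear equation on $M_1$ with decay
at $p_0$, and on $M_2$ with slow growth at $q_0$. On the neck these are the
same condition. So we use a weight that {\em decreases along the whole neck},
and the two inverses can be patched with cutoff functions alone.
\item The contraction that produces the solution also shows that the
linearized equation is solvable {\em at the solution}. Nondegeneracy is then
one integration by parts.
\end{itemize}

The tools are not new. The approximate solution comes from \cite{Ra}. So does
the use of global Jacobi fields to improve a solution at $p_0$, in an argument
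credited there to Pacard. Deficiency spaces and the duality between
nondegeneracy and solvability are due in this setting to Mazzeo, Pollack and
Uhlenbeck \cite{MPU}. Opposite weights on the two sides of a neck, and slowly
varying cutoffs, are borrowed from gluing in gauge theory and anti-self-dual
geometry; see Donaldson \cite[Chapter 3]{D} and Kovalev and Singer \cite{KS}.
Besides standard elliptic theory, we quote only the three classical results
stated in section \ref{notation}. Sections \ref{delaunay} and \ref{summands}
prove the background on a single summand, most of which \cite{Ra} takes from
\cite{MPU}. The gluing argument proper is in sections \ref{inverse},
\ref{nonlinear} and \ref{nondeg}.

\section{Notation}\label{notation}

\subsection{Notation on the Cylinder}

Set $m=(n-2)/2$ and $Q(u)=m^2(u^{2n/(n-2)}-u^2)$. On $\mathbb{R}\times S^{n-1}$
with the metric $dt^2+d\theta^2$, equation (\ref{yamabe}) reads
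\begin{equation}\label{cyl}
\partial_t^2u+\Delta_\theta u-\tfrac12Q'(u)=0.
\end{equation}
The only positive critical point of $Q$ is a nondegenerate minimum
$\bar\epsilon$. Solutions depending only on $t$ conserve the energy
$(u')^2+Q(u)$. The positive ones with negative energy are the Delaunay
solutions. They are the translates of the even periodic solutions $u_\epsilon$
with $u_\epsilon(0)=\min u_\epsilon=\epsilon\in(0,\bar\epsilon]$. Negativity of
the energy gives $u_\epsilon<1$ and $|u_\epsilon'|<mu_\epsilon$.

\subsection{Notation on the Summands}

We use the following results, the last two only in lemma \ref{global}.
\begin{itemize}
\item[(A)] (\cite[Theorem 1]{KMPS}) Each puncture of a singular Yamabe metric
$g$ is the origin of a M\"obius chart $x=e^{-t}\theta$ in which
$g=u^{4/(n-2)}(dt^2+d\theta^2)$ and $u=u_\epsilon(t)+O(e^{-\gamma t})$ as
$t\to\infty$, for some $\epsilon\in(0,\bar\epsilon]$ and $\gamma>1$.
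\item[(B)] (\cite{CGS}; see \cite[Section 2.1]{KMPS}) A positive solution of
(\ref{cyl}) on the whole cylinder is a Delaunay solution or a translate of
$(\cosh t)^{-m}$.
\item[(C)] (Schoen; see \cite{P}) The singular Yamabe metrics
$U^{4/(n-2)}g_{S^n}$ on $S^n\backslash\Lambda$ satisfy
$U\leq C\,\mathrm{dist}_{S^n}(\cdot,\Lambda)^{-m}$ with $C$ independent of $U$.
\end{itemize}
In (A) the M\"obius parameters of \cite{KMPS} have been absorbed into the
chart. By Schauder estimates the bound there holds for all derivatives too.

Fix such a chart at every puncture of $M_1$ and $M_2$. After dilating by whole
periods, we may assume that the {\em ends} $E=\{t\geq0\}$ of each $M_i$ are
disjoint. Put $t=0$ off the ends. Write $g_i=u_i^{4/(n-2)}h_i$, where
$h_i=dt^2+d\theta^2$ on each end. Choose $\mu\in(0,1/2)$ so small that on every
end $E$
\begin{equation}\label{asymp}
u_i=u_{\epsilon_E}+O(e^{-(1+2\mu)t}),\qquad\mbox{and set}\quad\delta=1+\mu.
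\end{equation}
The Jacobi operators of $u_i$ and $u_\epsilon$ are $L_i$ and $L_\epsilon$. Fix
a cutoff function $\chi(t)$ equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$.

Fix $\alpha\in(0,1)$. For a positive weight $\rho$, the space
$C^{l,\alpha}_\rho$ has the norm
$$\sup_x\ \rho(x)^{-1}\|z\|_{C^{l,\alpha}(B_1(x))},$$
computed in the background metric. If $\rho=e^{\nu t}$, on $M_i$ or on the
whole cylinder, we write $C^{l,\alpha}_\nu$. Constants never depend on $R$ or
$\phi$.

\section{Delaunay Metrics}\label{delaunay}

Here $\epsilon\in(0,\bar\epsilon]$ is arbitrary. The facts in this section are
well known; compare \cite{MPU,MP,KMPS}. For small $d\in\mathbb{R}^2$, let
$\bar u_d$ be the Delaunay solution with Cauchy data $(\epsilon,0)+d$ at $t=0$.

\begin{lemma}\label{period}
There is a smooth function $\omega=\omega(d)$ with $\omega(0)=1$ such that the
functions $P_d(t)=\bar u_d(\omega t)$ have a common period.
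\end{lemma}

\begin{pf}
Change variables by $u=\Theta(\xi)$, $\Theta'>0$, so that
$Q(u)=Q(\bar\epsilon)+\xi^2$. Along a solution, $(\xi,u')$ moves on a circle
with angular speed $1/\Theta'(\xi)$. Thus
$$T(d)=\int_0^{2\pi}\Theta'\big(\xi(0)\cos s+u'(0)\sin s\big)\,ds$$
is a period of $\bar u_d$, trivially so if $\bar u_d$ is constant. It is smooth
in $d$. Take $\omega=T(d)/T(0)$.
\end{pf}

Dots will denote derivatives with respect to parameters. The Jacobi fields of
$u_\epsilon$ that depend only on $t$, which we call {\em radial}, are the
derivatives of $\bar u_d(t)=P_d(t/\omega)$ at $d=0$. They have the form
$\dot P-\dot\omega\,t\,u_\epsilon'$ with $\dot P$ periodic. So they grow at
most linearly, and a nonzero one decays in neither direction.

A conformal Killing field $X$ gives any solution $u$ of (\ref{yamabe}) the
Jacobi field $Xu+\frac mn u\,\mathrm{div}_hX$. In a chart $x=e^{-t}\theta$ with
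$h=dt^2+d\theta^2$, the dilation and the translations give
\begin{equation}\label{killing}
\partial_tu\qquad\mbox{and}\qquad
e^t\big((mu+\partial_tu)\,b\cdot\theta-b\cdot\nabla_\theta u\big),
\quad b\in\mathbb{R}^n.
\end{equation}
Since $u_\epsilon$ is even, its Jacobi fields of degree one in $\theta$ are
therefore spanned by the functions $\Phi_\pm(t)\,b\cdot\theta$, where
$\Phi_\pm=e^{\pm t}(mu_\epsilon\pm u_\epsilon')$ is comparable to $e^{\pm t}$.

\begin{defn}
Let $\mathcal{J}_\epsilon$ be the $(n+2)$-dimensional space spanned by the
radial Jacobi fields and the fields $\Phi_+\,b\cdot\theta$.
\end{defn}

\begin{lemma}\label{model}
On the whole cylinder the following hold.
\begin{itemize}
\item[(i)] A Jacobi field of $u_\epsilon$ that is $O(e^{3|t|/2})$ is the sum of
an element of $\mathcal{J}_\epsilon$ and a field $\Phi_-\,b\cdot\theta$.
\item[(ii)] $L_\epsilon:C^{2,\alpha}_\nu\to C^{0,\alpha}_\nu$ is an isomorphism
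for $\nu\in\{-\mu,\mu,\delta\}$.
\end{itemize}
\end{lemma}

\begin{pf}
Split $L_\epsilon z=f$ into spherical harmonics of degree $0$, degree $1$, and
degrees at least $2$. In the last case $-\Delta_\theta\geq2n$, while
$-\frac12Q''(u_\epsilon)<(3n-2)/2\leq 2n-\frac52$. Hence
$y(t)=\|z(t,\cdot)\|_{L^2}$ satisfies
$$y''\geq\tfrac52\,y-\|f(t,\cdot)\|_{L^2}\qquad\mbox{wherever }y>0.$$
If $f=0$ and $y=O(e^{3|t|/2})$, comparison with small multiples of
$\cosh(\sqrt{5/2}\,t)$ gives $y=0$. This proves (i). No nonzero field listed in
(i) is $O(e^{\nu t})$ on the whole line, so the map in (ii) is injective.

Now let $\|f(t,\cdot)\|_{L^2}\leq e^{\nu t}$. In degrees at least $2$ the
operator $-L_\epsilon$ is coercive, so we can solve the Dirichlet problem on
$\{|t|\leq T\}$. As $\nu^2<9/4$, comparison gives $y\leq4e^{\nu t}$, and we let
$T\to\infty$ along a subsequence. In degree $1$, take a suitable constant times
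$$\Phi_+\int^t\Phi_-f-\Phi_-\int^t\Phi_+f.$$
In degree $0$, take $\int^t\Gamma(t,s)f(s)\,ds$, where $\Gamma$ is the
variation of constants kernel. By periodicity and linear growth,
$|\Gamma(t,s)|\leq C(1+|t-s|)$. Start each integral from whichever of
$\pm\infty$ makes it converge, which is possible because $\nu\neq0,\pm1$. In
all cases $y=O(e^{\nu t})$, and interior estimates give
$z\in C^{2,\alpha}_\nu$.
\end{pf}

\section{The Approximate Solution}\label{approx}

From now on $\epsilon$ is the necksize at $p_0$ and $q_0$. Since $\epsilon+s$
is a necksize for some $s>0$, we have $\epsilon<\bar\epsilon$. Call the
coordinates on these two ends $(t,\theta)$ and $(\tau,\theta')$, and call all
other ends {\em outer}.

Let $R$ be a large multiple of the period of $u_\epsilon$. Discard $\{t>2R\}$
from the end at $p_0$ and $\{\tau>2R\}$ from the end at $q_0$. Identify what is
left of these ends by $(\tau,\theta')=(2R-t,\phi\theta)$. This is a M\"obius
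map, so the resulting manifold $M$ is conformally a sphere with $k$ punctures.
The metrics $h_1$ and $h_2$ agree on the {\em neck} $\{0\leq t\leq2R\}$ and
define a metric $h$ on $M$.

Fix a cutoff $\zeta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.
On the neck set
$$\tilde u=\zeta(t-R)\,u_1+(1-\zeta(t-R))\,u_2,$$
and on the rest of $M_i$ set $\tilde u=u_i$. The approximate solution is
$\tilde g_{R,\phi}=\tilde u^{4/(n-2)}h$, and $\tilde L$ is its Jacobi operator.
The conformal adjustment of the summands made in \cite{Ra} is our choice of
charts.

\begin{lemma}\label{error}
The function $N_h(\tilde u)$ is supported in the part $|t-R|\leq1$ of the neck,
and its $C^{0,\alpha}$ norm is $O(e^{-(1+2\mu)R})$. On the part $|t-R|\leq R/2$
of the neck, $\tilde L-L_i$ is multiplication by a function of $C^{0,\alpha}$
norm $O(e^{-R/2})$.
\end{lemma}

\begin{pf}
We have $u_\epsilon(\tau)=u_\epsilon(t)$ on the neck, so both claims follow
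from (\ref{asymp}).
\end{pf}

\section{Linear Analysis}\label{linear}

\subsection{Linear Analysis on the Summands}\label{summands}

Nothing in this subsection involves $R$. The first two results are versions of
the Fredholm theorem and the linear decomposition lemma of \cite{MPU}.

\begin{prop}\label{onto}
The operator $L_i:C^{2,\alpha}_\delta(M_i)\to C^{0,\alpha}_\delta(M_i)$ has a
bounded right inverse.
\end{prop}

\begin{pf}
Choose smooth functions $\beta_j$ with $\sum\beta_j^2=1$, one supported in each
end and one in $\{t<3\}$. For an end, let $L^j$ be its Delaunay operator and
$G^j$ the inverse from lemma \ref{model} with $\nu=\delta$. For the compact
piece, let $L^j=\Delta_{h_i}$ and let $G^j$ be its Dirichlet inverse on
$\{t\leq3\}$. Then $\hat G=\sum\beta_jG^j\beta_j$ satisfies
\begin{equation}\label{patch}
L_i\hat G=I+K,\qquad
K=\sum_j\big([\Delta,\beta_j]+\beta_j(L_i-L^j)\big)G^j\beta_j.
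\end{equation}
By (\ref{asymp}), $K$ maps $C^{0,\alpha}_\delta$ boundedly into the unweighted
space $C^1$. So $K$ is compact on $C^{0,\alpha}_\delta$, and its range lies in
the closure of $C_c^\infty$. The range of $L_i$ contains that of $I+K$, and is
therefore closed and of finite codimension.

Let $\ell$ be a bounded functional vanishing on the range of $L_i$. Its
restriction to $C_c^\infty$ is a distribution $\psi$ with $L_i\psi=0$. For
$\varphi$ supported in $B_1(x)$ we have
$|\ell(\varphi)|\leq Ce^{-\delta t(x)}\|\varphi\|_{C^{0,\alpha}}$. By interior
estimates, $\psi$ is then a smooth function of size $O(e^{-\delta t})$. As
$\delta>1$, nondegeneracy gives $\psi=0$. Hence $\ell\circ K=0$, and
$\ell=\ell\circ L_i\hat G-\ell\circ K=0$. Thus $L_i$ is onto. On the range of
the Fredholm operator $I+K$, a bounded right inverse comes from (\ref{patch}).
Extend it linearly over a finite-dimensional complement.
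\end{pf}

\begin{lemma}\label{expand}
Let $E$ be an end of $M_i$ and $\nu=\pm\mu$. If $z\in C^{2,\alpha}_\delta(E)$
and $L_iz\in C^{0,\alpha}_\nu(E)$, then $z=J+z'$ with
$J\in\mathcal{J}_{\epsilon_E}$ and $z'\in C^{2,\alpha}_\nu(E)$. The two terms
can be chosen to depend linearly and boundedly on $(z,L_iz)$.
\end{lemma}

\begin{pf}
By (\ref{asymp}), $(L_i-L_{\epsilon_E})z\in C^{0,\alpha}_{-\mu}(E)$. So
$L_{\epsilon_E}(\chi z)$ lies in $C^{0,\alpha}_\nu$ of the whole cylinder. By
lemma \ref{model}(ii) it equals $L_{\epsilon_E}z''$ for a unique
$z''\in C^{2,\alpha}_\nu$. Apply lemma \ref{model}(i) to $\chi z-z''$, and note
that $\Phi_-\,b\cdot\theta\in C^{2,\alpha}_\nu(E)$.
\end{pf}

The next lemma is the only place where the family $\hat g_s$ is used.

\begin{lemma}\label{global}
For every $J\in\mathcal{J}_\epsilon$ there are Jacobi fields
$Z_i\in C^{2,\alpha}_\delta(M_i)$, linear in $J$, such that
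$Z_1-J\in C^{2,\alpha}_{-\mu}$ on the end at $p_0$ and
$Z_2-J\in C^{2,\alpha}_{\mu}$ on the end at $q_0$.
\end{lemma}

\begin{pf}
It suffices to treat a basis of $\mathcal{J}_\epsilon$. A conformal Killing
field of $S^n$ has $h_i$-length and $h_i$-divergence $O(e^t)$ on every end, so
its Jacobi field lies in $C^{2,\alpha}_\delta(M_i)$. By (\ref{asymp}) and
(\ref{killing}), such fields handle $J=\Phi_+\,b\cdot\theta$ and
$J=u_\epsilon'\not\equiv0$ on both summands. On $M_2$ we may take $Z_2=0$ for
the remaining radial field. On $M_1$ write $\hat g_s=U_s^{4/(n-2)}h_1$. We
check that the Jacobi field $Z=\partial_sU_s|_{s=0}$ supplies the remaining
radial field.

First, $Z=O(e^{\mu t})$ on each end. Otherwise the maximum of
$e^{-\mu t}|U_s-u_1|/|s|$ over that end tends to infinity along a sequence
$s\to0$. It is attained at points $(t_s,\theta_s)$, and $t_s\to\infty$. Put
$c_s=|U_s-u_1|(t_s,\theta_s)$, so that
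$$|U_s-u_1|(t_s+t,\theta)\leq c_se^{\mu t}\qquad\mbox{for }t\geq-t_s.$$
By (C), $U_s$ and $c_s$ are uniformly bounded. Along a subsequence, the
translates by $t_s$ of $u_1$ and $U_s$ converge to a Delaunay solution $u_*$
and to a solution $U_*\geq0$ of (\ref{cyl}), with $|U_*-u_*|\leq Ce^{\mu t}$.
By the strong maximum principle and (B), $U_*$ is also a Delaunay solution. The
two are periodic and asymptotic as $t\to-\infty$, so they coincide. The
translates of $(U_s-u_1)/c_s$ then subconverge to a nonzero Jacobi field of
$u_*$ bounded by $e^{\mu t}$. This contradicts lemma \ref{model}(ii).

By lemma \ref{expand}, $Z-J\in C^{2,\alpha}_{-\mu}$ at $p_0$ for some radial
$J$. On that end consider the Pohozaev integral, the average over
$\{t\}\times S^{n-1}$ of
$$(\partial_tU_s)^2-|\nabla_\theta U_s|^2+Q(U_s).$$
It is independent of $t$ by (\ref{cyl}), so it equals $Q(\epsilon+s)$.
Differentiate at $s=0$ and then let $t\to\infty$. This gives
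$2u_\epsilon'J'+Q'(u_\epsilon)J\to Q'(\epsilon)\neq0$. The left side vanishes
for multiples of $u_\epsilon'$, so $J$ and $u_\epsilon'$ span the radial
fields.
\end{pf}

\subsection{A Uniformly Bounded Right Inverse}\label{inverse}

Define weights on $M_1$ and $M_2$ by
$$\rho_1=e^{-\mu t},\qquad
\rho_2=e^{-2\mu R}\cdot\left\{\begin{array}{ll}
e^{\mu\tau}&\mbox{on the end at }q_0,\\
e^{-\mu t}&\mbox{elsewhere.}\end{array}\right.$$
They agree on the neck, where $t+\tau=2R$, and so define a weight $\rho\leq1$
on $M$. On an outer end $E$ we have $\rho=\lambda_Ee^{-\mu t}$, where
$\lambda_E=1$ if $E\subset M_1$ and $\lambda_E=e^{-2\mu R}$ if $E\subset M_2$.

\begin{defn}
The deficiency space $W=W_1\oplus W_2$ consists of the functions that equal
$\chi J_E$ on each outer end $E$, with $J_E\in\mathcal{J}_{\epsilon_E}$, and
vanish elsewhere. Its norm is $\sum_E|J_E|/\lambda_E$. The subspace $W_i$
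corresponds to the outer ends of $M_i$.
\end{defn}

\begin{prop}\label{uniform}
For large $R$ there is a linear map
$G:C^{0,\alpha}_\rho(M)\to W\oplus C^{2,\alpha}_\rho(M)$ with $\tilde LG=I$ and
$\|G\|\leq C$.
\end{prop}

\begin{pf}
Given $f\in C^{0,\alpha}_{\rho_i}(M_i)$, solve $L_iz=f$ in
$C^{2,\alpha}_\delta$ by proposition \ref{onto}. Expand $z$ at $p_0$ or $q_0$
by lemma \ref{expand}, and subtract the field $Z_i$ that lemma \ref{global}
assigns to its leading term. Then expand the result on the outer ends. This
defines bounded right inverses
$$G_i:C^{0,\alpha}_{\rho_i}(M_i)\to W_i\oplus C^{2,\alpha}_{\rho_i}(M_i).$$
Their norms do not depend on $R$, because for $i=2$ the factor $e^{-2\mu R}$
scales both sides alike.

Choose $\beta_1,\beta_2$ on $M$ with $\beta_1^2+\beta_2^2=1$ that vary only on
the part $|t-R|\leq R/2$ of the neck. Let $\beta_i=1$ on the $M_i$ side of this
part, and let all derivatives of $\beta_i$ be $O(1/R)$. Since $\rho=\rho_i$ on
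the support of $\beta_i$, the operator
$\hat G=\beta_1G_1\beta_1+\beta_2G_2\beta_2$ is uniformly bounded. As in
(\ref{patch}),
$$\tilde L\hat G-I=
\sum_i\big([\Delta,\beta_i]+\beta_i(\tilde L-L_i)\big)G_i\beta_i.$$
The operators in parentheses are supported on the neck, where elements of $W$
vanish. By lemma \ref{error} their coefficients are $O(1/R)$. So
$\|\tilde L\hat G-I\|=O(1/R)$, and we take $G=\hat G(\tilde L\hat G)^{-1}$.
\end{pf}

\section{Nonlinear Analysis}\label{nonlinear}

\subsection{Deforming the Outer Ends}\label{deform}

To each outer end $E$ attach a small parameter
$a_E=(b,d)\in\mathbb{R}^n\times\mathbb{R}^2$. The vector $b$ moves the
puncture, and $d$ changes the necksize and the position of the necks. Changing
$d$ also changes the period. To keep the dependence on $d$ smooth in uniform
norms, we undo this by stretching the end, as in the Poincar\'e--Lindstedt
method. (In \cite{LZ} the same drift is handled by a loss of weight.)

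Take $\omega$ and $P_d$ from lemma \ref{period} for the necksize $\epsilon_E$.
In the chart $x=e^{-t}\theta$ of $E$ put
$$y=(1-\chi+\chi|x|^{\omega-1})\,x,\qquad\Psi_a(x)=y+\chi b.$$
For small $a_E$, the map $\Psi_a$ is a diffeomorphism from the unit ball minus
$0$ to the unit ball minus $b$, equal to the identity near the boundary. Define
$$h_a=|y|^{-2}\,\Psi_a^*|dx|^2,\qquad
\tilde u_a=\tilde u+\chi\,(P_d-P_0),\qquad
\tilde g_{R,\phi}(a)=\tilde u_a^{\frac4{n-2}}h_a,$$
leaving $h$ and $\tilde u$ unchanged off the outer ends. For $t\geq2$ we have
\begin{equation}\label{far}
\Psi_a=b+e^{-\omega t}\theta,\qquad h_a=\omega^2dt^2+d\theta^2,\qquad
N_{h_a}(P_d)=0.
\end{equation}
Through the maps $\Psi_a$ we regard $\tilde g_{R,\phi}(a)$ as a metric in the
round conformal class on a sphere with $k$ punctures. At the moved puncture $b$
it is asymptotic to the Delaunay metric of $\bar u_d$.

\begin{rmk}
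{\rm In \cite{Ra} each end carries $n$ more parameters, the translations at
infinity. They change the conformal factor by $O(e^{-t})$, so we can set them
to zero and leave their effect to $v$.}
\end{rmk}

Give the space $\mathcal{A}=\mathbb{R}^{k(n+2)}$ of parameters $a=(a_E)$ the
norm $\sum|a_E|/\lambda_E\geq|a|$. We must find a zero of
$$F(a,z)=N_{h_a}(\tilde u_a+z),\qquad
(a,z)\in\mathcal{A}\oplus C^{2,\alpha}_\rho(M).$$

\begin{lemma}\label{smooth}
On a ball about the origin whose radius is independent of $R$ and $\phi$, the
map $F$ is smooth with values in $C^{0,\alpha}_\rho(M)$, and $\|D^2F\|\leq C$.
\end{lemma}

\begin{pf}
The $P_d$ have a common period, so $h_a$ and $\tilde u_a$ depend smoothly on
$a$ in every unweighted $C^l$ norm. Also $\tilde u_a$ is bounded above and away
from zero. Write
$$F(a,z)=F(a,0)+B(a,z)z,\qquad B(a,z)=\int_0^1DN_{h_a}(\tilde u_a+sz)\,ds.$$
The coefficients of the differential operator $B$ depend smoothly on $(a,z)$ in
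the unweighted norms, with uniform bounds. The weighted norms dominate the
unweighted ones, since $\rho\leq1$. This proves the claim for $B(a,z)z$.

The difference $F(a,0)-F(0,0)$ is supported on the outer ends. On $E$ it
depends only on $a_E$, and not on $R$ or $\phi$. For $t\geq2$ it equals
$N_{h_a}(P_d+r)-N_{h_a}(P_d)$, where $r=u_i-u_{\epsilon_E}$. By the same
integral formula and (\ref{asymp}), it is a smooth function of $a_E$ with
values in $C^{0,\alpha}_{-\mu}(E)$. Passing to our weighted norms multiplies
the bound on its second derivative by $\lambda_E^2/\lambda_E\leq1$.
\end{pf}

\begin{lemma}\label{derivative}
Suppose that $(a,z)$ lies in this ball and that $F(a,z)$ vanishes on the outer
ends. Let $L$ be the linearization of $N_{h_a}$ at $U=\tilde u_a+z$. Then
$$DF(a,z)(\dot a,\dot z)=L(\dot z+w),$$
where $w$ is smooth and supported on the outer ends. On $E$ it is linear in
$\dot a_E=(\dot b,\dot d)$, and for $t\geq2$
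\begin{equation}\label{w}
w=\dot P-\frac{\dot\omega}{\omega}\,t\,\partial_tU+e^{\omega t}
\Big(\big(mU+\omega^{-1}\partial_tU\big)\,\dot b\cdot\theta
-\dot b\cdot\nabla_\theta U\Big).
\end{equation}
\end{lemma}

\begin{pf}
Off the outer ends there is nothing to prove. On an outer end $U$ is smooth by
elliptic regularity. Differentiating the definition of $h_a$ gives
$\dot h=\mathcal{L}_Vh_a+2\kappa h_a$, where $\mathcal{L}$ is the Lie
derivative and
$$V=(d\Psi_a)^{-1}\dot\Psi_a,\qquad
\kappa=V\log|y|-\frac{y\cdot\dot y}{|y|^2}.$$
Consider the variations $(\mathcal{L}_Vh_a,VU)$ and $(2\kappa h_a,-m\kappa U)$
of the pair $(h_a,U)$. The first moves the metric $U^{4/(n-2)}h_a$ by a
diffeomorphism, and the second does not move it. So both preserve
(\ref{yamabe}) to first order. Subtracting them from
$(\dot h,\chi\dot P+\dot z)$ leaves $(0,\dot z+w)$, with
$$w=\chi\dot P-VU+m\kappa U.$$
For $t\geq2$, (\ref{far}) gives $\kappa=e^{\omega t}\,\dot b\cdot\theta$ and
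$V=\omega^{-1}(\dot\omega t-\kappa)\partial_t
+e^{\omega t}\nabla_\theta(\dot b\cdot\theta)$, which yields (\ref{w}).
\end{pf}

\subsection{The Contraction}

\begin{prop}\label{solve}
For large $R$, the map $F$ has a zero $(a,z)$ of norm $O(e^{-(1+\mu)R})$ at
which $DF$ is surjective.
\end{prop}

\begin{pf}
Apply lemma \ref{derivative} at $(0,0)$. There $w$ does not depend on $R$ or
$\phi$. By (\ref{asymp}) and (\ref{w}), on each outer end
$w-\chi J_E\in C^{2,\alpha}_{-\mu}(E)$, where
$$J_E=\dot P-\dot\omega\,t\,u_{\epsilon_E}'+\Phi_+\,\dot b\cdot\theta.$$
The map $\dot a_E\mapsto J_E$ is an isomorphism onto
$\mathcal{J}_{\epsilon_E}$. Hence $(\dot a,\dot z)\mapsto\dot z+w$ is an
isomorphism from $\mathcal{A}\oplus C^{2,\alpha}_\rho$ to
$W\oplus C^{2,\alpha}_\rho$. Its inverse is uniformly bounded, since all the
norms on $E$ carry the same factor $1/\lambda_E$. By proposition \ref{uniform},
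$DF(0,0)$ has a uniformly bounded right inverse $\mathcal{G}$.

Consider the map $\mathcal{K}(f)=f-F(\mathcal{G}f)$ on $C^{0,\alpha}_\rho(M)$.
We have $D\mathcal{K}(0)=0$, so by lemma \ref{smooth}
\begin{equation}\label{half}
\|D\mathcal{K}(f)\|=\|I-DF(\mathcal{G}f)\,\mathcal{G}\|\leq\tfrac12
\end{equation}
on a ball of fixed radius. On the support of $F(0,0)=N_h(\tilde u)$ the weight
is comparable to $e^{-\mu R}$, so lemma \ref{error} gives
$\|\mathcal{K}(0)\|=O(e^{-(1+\mu)R})$. For large $R$, then, $\mathcal{K}$ is a
contraction of the closed ball of radius $2\|\mathcal{K}(0)\|$ into itself. If
$f$ is its fixed point, then $(a,z)=\mathcal{G}f$ is a zero of $F$. By
(\ref{half}) the operator $DF(a,z)\,\mathcal{G}$ is invertible, so $DF(a,z)$ is
surjective.
\end{pf}

Put $v=z/\tilde u_a$. For large $R$ we have $|a|<\eta$ and $|v|\leq\rho/2$. So
$v$ decays exponentially on every end of $M$, and
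$g_{R,\phi}=(1+v)^{4/(n-2)}\tilde g_{R,\phi}(a)$ is complete. It is smooth and
has scalar curvature $n(n-1)$ because $F(a,z)=0$.

\section{Nondegeneracy of the Glued Metric}\label{nondeg}

Let $L$ be the Jacobi operator of $g_{R,\phi}$ with background $h_a$. By
(\ref{far}), the distance to the puncture on each end is comparable to
$e^{-\omega t}$. So we must show that $\psi=0$ whenever $L\psi=0$ and
$\psi=O(e^{-\sigma\omega t})$ on every end, with $\sigma>1$. By interior
estimates $\nabla\psi$ obeys the same bound.

Let $f\in C_c^\infty(M)$. By proposition \ref{solve} and lemma
\ref{derivative}, $f=L\varphi$ for some $\varphi=\dot z+w$. By (\ref{w}), both
$\varphi$ and $\nabla\varphi$ are $O(e^{\omega t})$. Truncate the ends at $t=T$
and apply Green's identity for $h_a$, with outward normal $\mathbf{n}$:
$$\int_M\psi f=\lim_{T\to\infty}\sum_E\int_{E\cap\{t=T\}}
\big(\psi\,\partial_{\mathbf{n}}\varphi
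-\varphi\,\partial_{\mathbf{n}}\psi\big)=0,$$
because each integrand is $O(e^{(1-\sigma)\omega T})$. Since $f$ is arbitrary,
$\psi=0$. Theorem \ref{main} is proved. \hfill$\blacksquare$

\section{Questions}

The argument needs one summand to realize every element of
$\mathcal{J}_\epsilon$ at the glued end. This fails if neither necksize can be
varied to first order. One then expects a scalar obstruction, coming from the
Pohozaev integral of the neck. Can it be computed well enough to decide for
which $R$ and $\phi$ a gluing exists?

Sections \ref{inverse} and \ref{nondeg} use little about the equation beyond
the self-adjointness of its linearization and the results of section
\ref{summands}. Do the same two observations shorten the constructions for
$Q$-curvature in \cite{ACRS} and for mean curvature in \cite{JP}? When the
summands are glued in a closed loop, no weight can decrease all the way around,
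so a further idea would be needed in that case.

\end{document}
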